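\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}

\begin{document}

\begin{center}
{\bf \Large Polynomial integrals of magnetic geodesic flows on the 2-torus: a short proof of reducibility}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let a geodesic flow on the 2-torus in a non-zero magnetic field have an additional integral of degree $N$ in momenta, with analytic coefficients, on $N+2$ energy levels. By a theorem of Agapov and Valyuzhenich, whose proof they completed with Shubin, the metric and the field then depend on one variable and the flow has a linear integral. We give a short self-contained proof. Its main point is that the linear part of the integral is a vector field whose non-constant trajectories are whole straight lines, and hence are parallel. The proof needs only $\lfloor N/2\rfloor+1$ levels. It also shows, for every $N$, that the given integral is a polynomial in the Hamiltonian and the linear integral.
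\end{abstract}

\section{Introduction}

A well-known conjecture says that a geodesic flow on the 2-torus with an additional integral polynomial in momenta has such an integral of degree 1 or 2 (see~\cite{KD},~\cite{T}). This paper deals with the same question in the presence of a magnetic field, where the answer is known and degree 1 always suffices.

We write the torus as $\mathbb{R}^2/\Gamma$, where $\Gamma$ is a lattice, and use global conformal coordinates $(x^1,x^2)=(x,y)$, so that $ds^2=\Lambda(x,y)(dx^2+dy^2)$. The magnetic field is $\Omega(x,y)\,dx\wedge dy$. The functions $\Lambda>0$ and $\Omega$ are smooth and periodic, that is, $\Gamma$-invariant. The equations of motion are
$$
\dot{x}^j=\{x^j,H\}_{mg},\qquad \dot{p}_j=\{p_j,H\}_{mg},\qquad H=\frac{p_1^2+p_2^2}{2\Lambda}, \eqno(1.1)
$$
where
$$
\{F,H\}_{mg}=\sum_{j=1}^2\left(F_{x^j}H_{p_j}-F_{p_j}H_{x^j}\right)+\Omega\left(F_{p_1}H_{p_2}-F_{p_2}H_{p_1}\right). \eqno(1.2)
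$$
These formulas keep their form under rotations of the plane $(x,y)$. A real function $F$ is a first integral on the level $\{H=E\}$, $E>0$, if the bracket (1.2) vanishes on that level. We call a polynomial integral \emph{additional} if it is not a polynomial in $H$ with constant coefficients. In particular, a polynomial integral functionally independent of $H$ is additional.

Polynomial integrals of such systems are studied, for instance, in~\cite{BM},~\cite{Bol},~\cite{Ten}. The standard integrable case is the following one.

\begin{example}
If $\Lambda=\Lambda(y)$ and $\Omega=-u'(y)$ for a periodic function $u$, then
$$F_1=p_1+u(y)$$
is a first integral of (1.1) on every energy level.
\end{example}

Agapov, Bialy and Mironov~\cite{ABM} showed that for $\Omega\not\equiv0$ an additional quadratic integral on all levels exists only in Example 1. Taimanov~\cite{T} showed that two levels are enough for this. Agapov and Valyuzhenich~\cite{AV} stated the corresponding theorem for an integral of arbitrary degree $N$ with analytic coefficients on $N+2$ levels. For $N=3$ and $N=4$ they required only 2 and 3 levels respectively, and they expressed the integral through $F_1$ and $H$. Their proof for general $N$ was incomplete, and it was finished by Agapov, Valyuzhenich and Shubin~\cite{AVS}. A single level is not enough even for $N=2$ (see~\cite{ABM}).

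We prove the theorem in the following form, which contains Theorems 1, 2 and 3 of~\cite{AV}.

\begin{theorem}
Let $\Omega\not\equiv0$. Let $F$ be a polynomial in momenta of degree $N$ with analytic periodic coefficients which is an additional first integral of (1.1) on more than $N/2$ different energy levels. Then, after a rotation of the plane $(x,y)$,
$$\Lambda=\Lambda(y),\qquad \Omega=-u'(y)$$
with a periodic function $u$, so that $F_1=p_1+u(y)$ is a first integral on all energy levels. Moreover, $F$ is a polynomial in $F_1$ and $H$ with constant coefficients.
\end{theorem}

Let us compare the proof with the earlier one.\footnote{Statement and equation numbers of~\cite{AV} refer to its arXiv version. We know~\cite{AVS} only from its abstract. The detailed comparison is therefore with~\cite{AV}, and we claim no priority for the refinements in the statement of Theorem 1.} In~\cite{AV} the bracket is expanded in all monomials, and an induction shows that certain alternating sums of the coefficients of $F$ are polynomials in two functions $f,g$. This gives an algebraic relation between $f$ and $g$. Solving the relation leads to a quasi-linear equation of Hopf type, and it remains to study the global solutions of that equation.

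We keep three ingredients of~\cite{AV}: the polynomial dependence, the divergence identity in (3.1) below, and the idea that straight characteristics cannot cross. The last idea is also familiar from the cylinder theorem for complete flat surfaces~\cite{HN}. The holomorphy of the leading coefficient, used in Lemma 3, is classical (see~\cite{Bir},~\cite{Kol}).

There are two simplifications. First, the expansion and the induction are replaced by the substitution $(p_1,p_2)=(t,it)$ and a shift of the variable $t$. Second, the algebraic relation and the quasi-linear equation are not needed. The straight lines appear directly as the trajectories of a smooth vector field on the whole torus, namely the part of the integral which is linear in momenta. Thus there are no branches or singular points of an algebraic curve to examine.

Section 2 passes from finitely many energy levels to all of them. Section 3 collects three properties of polynomial integrals, and Section 4 deduces Theorem 1.

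\section{Integrability on all energy levels}

Since $H_{p_j}=p_j/\Lambda$ and $H_{x^j}=-H\Lambda_{x^j}/\Lambda$, formula (1.2) reads
$$
\Lambda\{F,H\}_{mg}=p_1F_x+p_2F_y+\Omega\,(p_2F_{p_1}-p_1F_{p_2})+H\,(\Lambda_xF_{p_1}+\Lambda_yF_{p_2}). \eqno(2.1)
$$

\begin{lemma}
If a polynomial in momenta $F$ of degree $N$ is a first integral on $m>N/2$ different energy levels, then $\{F,H\}_{mg}\equiv0$.
\end{lemma}

Fix $(x,y)$ and restrict the right-hand side of (2.1) to a line through the origin of the plane $(p_1,p_2)$. We get a polynomial in one variable of degree at most $N+1$. It vanishes at the origin and at two points of each of the $m$ levels. Since $2m+1>N+1$, it is zero. This proves Lemma 1.

\medskip

{\bf Remark.} This number of levels was suggested in the remark in Section 2 of~\cite{AV}.

\section{Integral of arbitrary degree}

From now on an \emph{integral} means a real polynomial in momenta, with smooth periodic coefficients, for which (2.1) vanishes identically. We write its lowest terms as
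$$
F=h(x,y)+a(x,y)\,p_1+b(x,y)\,p_2+(\mbox{terms of degree}\ge2)
$$
and put
$$
V=a\,\partial_x+b\,\partial_y,\qquad \widehat F(x,y,t)=F(x,y,t,it)=h+(a+ib)\,t+\ldots
$$
The vector field $V$ is the linear part of $F$, so it does not depend on the choice of coordinates.

\begin{lemma}
For every integral $F$,
$$
Vh=0,\qquad (\Lambda a)_x+(\Lambda b)_y=0. \eqno(3.1)
$$
\end{lemma}

The terms of degree 1 in (2.1) give
$$p_1h_x+p_2h_y+\Omega\,(p_2a-p_1b)=0.$$
For $(p_1,p_2)=(a,b)$ this is $Vh=0$. Next, let $c$ be the coefficient of $p_1p_2$ in $F$. The coefficients of $p_1^2$ and $p_2^2$ in (2.1) give
$$
a_x-\Omega c+\frac{a\Lambda_x+b\Lambda_y}{2\Lambda}=0,\qquad
b_y+\Omega c+\frac{a\Lambda_x+b\Lambda_y}{2\Lambda}=0.
$$
Their sum, multiplied by $\Lambda$, is the second equality in (3.1). This proves Lemma 2.

\begin{lemma}
For every integral $F$, either $\widehat F$ is a real constant, or
$$
\widehat F=P\big(t+w(x,y)\big),\qquad w_x+iw_y=-i\Omega, \eqno(3.2)
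$$
where $P$ is a non-constant polynomial with constant complex coefficients and $w$ is a smooth periodic complex-valued function.
\end{lemma}

Put $D=\partial_x+i\partial_y$. A periodic function annihilated by $D$ is holomorphic and bounded, hence constant. The vanishing of (2.1) is a polynomial identity in momenta, so we may substitute $(p_1,p_2)=(t,it)$. Then $H=0$, and after division by $t$ we get
$$
(D+i\Omega\,\partial_t)\,\widehat F=0. \eqno(3.3)
$$
We may assume that $\widehat F=A_nt^n+\ldots+A_0$ with $A_n\not\equiv0$. The coefficient of $t^n$ in (3.3) gives $DA_n=0$, so $A_n$ is a non-zero constant. If $n=0$, then $\widehat F=h$ is a real constant.

Let $n\ge1$ and put $w=A_{n-1}/(nA_n)$. The coefficient of $t^{n-1}$ in (3.3) gives $Dw=-i\Omega$. In other words, $D+i\Omega\,\partial_t$ annihilates $t+w$. Expand $\widehat F$ in powers of $t+w$:
$$\widehat F=\sum_{k=0}^nC_k(x,y)\,(t+w)^k.$$
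The $C_k$ are smooth and periodic, and (3.3) becomes $\sum_k(DC_k)(t+w)^k=0$. So all the $C_k$ are constants. This proves Lemma 3.

\begin{lemma}
If $F$ is an integral and $\widehat F\equiv0$, then $F=HG$, where $G$ is an integral.
\end{lemma}

Divide $F$ by $p_1^2+p_2^2$ as a polynomial in $p_2$. The remainder has the form $R_0(p_1)+p_2R_1(p_1)$, where $R_0,R_1$ have real coefficients depending on $x,y$. By assumption $R_0(t)+itR_1(t)=0$ for all real $t$, so $R_0=R_1=0$. Hence $F=HG$, where $G$ has smooth periodic coefficients, and $H\{G,H\}_{mg}=\{F,H\}_{mg}=0$. This proves Lemma 4.

\section{Linear integral}

We now prove Theorem 1.

\medskip

{\bf Choice of the integral.} By Lemma 1, additional integrals with analytic coefficients exist. Until the last step of the proof, let $F$ be one of them of the least degree. We claim that $\widehat F$ is not constant.

Otherwise $\widehat F=h$ is a real constant, and repeated use of Lemma 4 gives $F-h=H^kG$, where $k\ge1$ and $G$ is an additional integral with $\widehat G\not\equiv0$. The polynomial
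$$\Lambda^{-k}G=2^k(F-h)/(p_1^2+p_2^2)^k$$
has analytic coefficients. By Lemma 3 the leading coefficient of $\widehat G$ is a non-zero constant, so $\Lambda^{-k}$ is analytic. Then $G$ has analytic coefficients too, which contradicts the choice of $F$.

\medskip

{\bf The field $V$ has a fixed direction.} By the previous step, (3.2) holds. Comparing the coefficients of $t^0$ and $t^1$ in it, we find
$$
h=P(w),\qquad a+ib=P'(w). \eqno(4.1)
$$
Hence, by (3.1),
$$
0=Vh=P'(w)\,Vw=(a+ib)\,Vw.
$$
At the points where $a+ib=0$ the field $V$ itself vanishes. Therefore
$$
Vw=0 \eqno(4.2)
$$
everywhere, and by (4.1) the field $V$ is constant along each of its own trajectories. Being smooth and periodic, $V$ is complete on $\mathbb{R}^2$. So for every $q\in\mathbb{R}^2$ the trajectory through $q$ is $q+sV(q)$, $s\in\mathbb{R}$, and $V$ equals $V(q)$ at all of its points.

If two vectors $V(q)$ and $V(q')$ were linearly independent, the corresponding lines would meet. At their common point we would get $V(q)=V(q')$, which is absurd. Thus all values of $V$ are parallel to one line.

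\medskip

{\bf The metric and the magnetic field.} Rotate the coordinates so that this line is the $x$-axis, that is, $b\equiv0$. The choice of $F$ does not depend on the coordinates, so all the formulas above hold in the new ones, with new $P$ and $w$. Now (4.1), (4.2) and (3.1) become
$$
a=P'(w),\qquad a\,w_x=0,\qquad (\Lambda a)_x=0. \eqno(4.3)
$$
If $a\equiv0$, then the continuous function $w$ takes values in the finite set of roots of $P'$. It is then constant, and $\Omega\equiv0$ by (3.2), contrary to the assumption. So the analytic function $a$ is non-zero on a dense set, and (4.3) gives in turn
$$
w_x=0,\qquad a_x=0,\qquad \Lambda_x=0.
$$
By (3.2) we have $\Omega=-w'(y)$. Since $\Omega$ is real, $\Omega=-u'(y)$ with the periodic function $u=\mathrm{Re}\,w$. For $F_1=p_1+u(y)$ the right-hand side of (2.1) equals $p_2(u'+\Omega)+H\Lambda_x=0$. So $F_1$ is a first integral on all energy levels.

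\medskip

{\bf Reduction to $F_1$ and $H$.} Finally, let $F$ be any integral, for example the one given in Theorem 1. Since $Du=-i\Omega$, any function $w$ as in (3.2) satisfies $D(w-u)=0$, and so differs from $u$ by a constant. Hence in both cases of Lemma 3 we have $\widehat F=Q(t+u)$, where $Q$ is a polynomial with constant coefficients and $\deg Q\le\deg F$.

The function $Q(u)=h$ is real, and the values of $u$ fill an interval because $\Omega\not\equiv0$. So $Q$ has real coefficients. Then $F-Q(F_1)$ is an integral which vanishes for $(p_1,p_2)=(t,it)$, and Lemma 4 gives
$$
F=Q(F_1)+HG,
$$
where $G$ is zero or an integral of degree at most $\deg F-2$. By induction on the degree, $F$ is a polynomial in $F_1$ and $H$ with constant coefficients. The proof of Theorem 1 is complete.

\medskip

{\bf Remark.} Analyticity served only to show that $a\ne0$ on a dense set. Theorem 1 therefore also holds for smooth coefficients, provided that $\Omega$ does not vanish identically on any non-empty open set. Indeed, take $F$ of the least degree among all additional integrals. By Lemmas 3 and 4, $\widehat F$ is not constant, so (4.3) holds as before. If $a=P'(w)$ vanished on a disc, then $w$ would be constant on this disc and $\Omega$ would vanish there.

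\end{document}
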